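\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Volr}{\Vol_R}

\begin{document}
\title[Renormalized volume and the triangle inequality]
{Positivity of the renormalized volume of almost-Fuchsian manifolds
via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of the theorem of Ciobotaru and Moroianu that an
almost-Fuchsian hyperbolic $3$-manifold has positive renormalized volume unless it
is Fuchsian. The proof compares the volumes of two nested sets.
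\end{abstract}
\maketitle

\section{Introduction}

A quasi-Fuchsian hyperbolic $3$-manifold has infinite volume, but the uniformization
of its boundary at infinity singles out an exhaustion by compact sets. The constant
term in the expansion of their volumes is the renormalized volume $\Volr$. The notion
goes back to Henningson--Skenderis~\cite{hs} and Krasnov~\cite{Kr}, and
Krasnov--Schlenker~\cite{KS08} developed it in terms of equidistant foliations.

Ciobotaru--Moroianu~\cite{CM} proved that $\Volr\geq 0$ for almost-Fuchsian manifolds,
with equality exactly in the Fuchsian case. They start from the foliation equidistant
to the minimal surface, whose renormalized volume is zero, and estimate the curvature
of its metric at infinity. They then pass to the uniformizing metric by a rescaling and
by the maximality of constant curvature metrics at fixed area. This passage rests on
the Polyakov-type formula of Guillarmou--Moroianu--Schlenker~\cite{GMS} for the change
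of $\Volr$ under a conformal change at infinity.
Positivity was later extended to all quasi-Fuchsian manifolds by
Bridgeman--Brock--Bromberg~\cite{BBB}, using the Weil--Petersson gradient flow of
$\Volr$ and estimates on the convex core; see also Vargas Pallete~\cite{VP}.
Vargas Pallete--Viana~\cite{VPV} expressed $\Volr$ through the isoperimetric profile,
again with the help of the maximality property.

In this note we prove the almost-Fuchsian theorem directly from the definition of
$\Volr$. By the triangle inequality, a tube around the minimal surface lies below a
certain graph in the ends of the manifold. Both the tube and the region below the graph
have explicit volumes, and comparing them gives the result. We need no conformal change
formula, no maximality or monotonicity property of $\Volr$, and no information on the
curvature, or even the smoothness, of a second metric at infinity. The only geometric
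facts we quote are the existence of two equidistant foliations: Uhlenbeck's, and the
one that defines $\Volr$.

Several ingredients come from earlier work. The choice of the minimal surface as a
reference and the use of $e^x\geq 1+x$ are from~\cite{CM}, and the lower bound in
Theorem~\ref{main} can also be extracted from the argument there. The volume of the
tube was computed by Huang--Wang~\cite{HW}. Our inclusion is a relative of the nesting
of Epstein surfaces in Schlenker~\cite[Section~3]{Sch}, where it is combined with a
first variation formula. Comparing a distance function with a boundary defining function
is also a familiar device for the leading term of volume growth in asymptotically
hyperbolic manifolds, see Dutta--Javaheri~\cite{DJ} and Li--Qing--Shi~\cite{LQS}.
The point of this note is that the same comparison controls the constant term.

\section{Almost-Fuchsian hyperbolic $3$-manifolds}

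Throughout, $(X,g)$ is a quasi-Fuchsian hyperbolic $3$-manifold, diffeomorphic to the
product of $\bR$ with a closed oriented surface of genus at least $2$. It is
\emph{Fuchsian} if $g=dt^2+\cosh^2(t)g_0$ for a hyperbolic metric $g_0$ on that surface.
We write $dg$, $dg_0$, $dh$ for Riemannian measures and $\kappa$ for Gaussian curvature.

\begin{definition}
The manifold $X$ is \emph{almost-Fuchsian} if it contains a closed minimal surface
$\Sigma$ whose principal curvatures $\pm\lambda$ satisfy $0\leq\lambda<1$.
\end{definition}

Assume this, and let $g_0$ and $A$ be the induced metric and the shape operator of
$\Sigma$. By Uhlenbeck~\cite[Theorem~3.3]{Uhl}, the normal exponential map
$\bR\times\Sigma\to X$ is a diffeomorphism, and in these coordinates
\begin{equation}\label{normal}
g=dt^2+g_0\big((\cosh t+A\sinh t)^2\cdot,\cdot\big).
\end{equation}
In particular the distance to $\Sigma$ is $\rho:=|t|$. Set
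\begin{align*}
a:=-\pi\chi(\Sigma),&& m:=\int_\Sigma\lambda^2\,dg_0 .
\end{align*}
The Gauss equation reads $\kappa_{g_0}=-1-\lambda^2$, so
$\int_\Sigma(1+\lambda^2)\,dg_0=2a$ by Gauss--Bonnet. Hence the tube
$N_r:=\{\rho\leq r\}$ has volume
\begin{equation}\label{tube}
\Vol(N_r)=\int_\Sigma\int_{-r}^r(\cosh^2t-\lambda^2\sinh^2t)\,dt\,dg_0
=(a-m)\sinh 2r+2ar.
\end{equation}

\subsection{Funnel ends}

The conformal boundary $S$ of $X$ consists of two Riemann surfaces diffeomorphic to
$\Sigma$. Let $h$ be the conformal metric of curvature $-4$ on $S$. By Gauss--Bonnet,
\[\int_S dh=a.\]
The metric $h$ determines a unique equidistant foliation near infinity
(see~\cite[Proposition~3.3]{Sch}). That is, for every large $s_0>0$ there is a compact
domain $K\subset X$, with boundary $\{s_0\}\times S$, such that
\begin{align*}
X\setminus K=(s_0,\infty)\times S,&& g=ds^2+g_s,&& \lim_{s\to\infty}e^{-2s}g_s=h.
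\end{align*}
We take $s_0$ so large that $\Sigma\subset K$.

Let us recall the volume form of these funnels (cf.~\cite[Section~5]{KS08}).
Formula~\eqref{normal} describes the equidistants of any surface in a hyperbolic
$3$-manifold. Applying it to $\{s_0\}\times S$ and collecting exponentials, we get
\[g_s=h\big((e^s+e^{-s}B)^2\cdot,\cdot\big)\]
for a smooth $h$-symmetric endomorphism $B$ of $TS$. The leaf $\{s\}\times S$ has shape
operator $(e^s+e^{-s}B)^{-1}(e^s-e^{-s}B)$, so the Gauss equation gives
\[\kappa_{g_s}=\frac{\det(e^s-e^{-s}B)}{\det(e^s+e^{-s}B)}-1
=\frac{-2\Tr B}{e^{2s}+\Tr B+e^{-2s}\det B}.\]
Since $e^{2s}\kappa_{g_s}\to\kappa_h=-4$, we have $\Tr B=2$, and therefore
\begin{equation}\label{density}
dg=(e^{2s}+2+e^{-2s}\det B)\,ds\,dh\qquad\text{on }X\setminus K.
\end{equation}

\section{The renormalized volume}

We use the definition and the normalization of~\cite{CM}.

\begin{definition}
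The renormalized volume of $(X,g)$ is
\[\Volr(X,g):=\Vol(K)+\FP_{z=0}\int_{X\setminus K}e^{-zs}\,dg,\]
where the integral is continued meromorphically from $\operatorname{Re}z>2$, and
$\FP_{z=0}$ is the constant term of its Laurent series at $0$.
\end{definition}

For a bounded measurable function $f:S\to[s_0,\infty)$, the region below the graph of
$f$ is
\[K_f:=K\cup\{(s,y)\in X\setminus K:\ s\leq f(y)\}.\]

\begin{lemma}\label{graph}
For every such $f$,
\[\Vol(K_f)=\Volr(X,g)+\int_S\big(\tfrac12e^{2f}+2f-\tfrac12e^{-2f}\det B\big)\,dh.\]
\end{lemma}

\begin{proof}
The function $F(s):=\frac12e^{2s}+2s-\frac12e^{-2s}\det B$ is a primitive in $s$ of the
density in~\eqref{density}, so $\Vol(K_f)=\Vol(K)+\int_S(F(f)-F(s_0))\,dh$.
For $\operatorname{Re}z>2$,
\[\int_{s_0}^\infty e^{-zs}F'(s)\,ds
=\frac{e^{(2-z)s_0}}{z-2}+\frac{2e^{-zs_0}}{z}+\frac{e^{-(2+z)s_0}}{z+2}\det B,\]
and the finite part of this expression at $z=0$ is $-F(s_0)$. Thus
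$\Volr(X,g)=\Vol(K)-\int_SF(s_0)\,dh$.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{main}
Every almost-Fuchsian hyperbolic $3$-manifold $(X,g)$ satisfies
\[\Volr(X,g)\geq\int_\Sigma\lambda^2\,dg_0.\]
In particular $\Volr(X,g)\geq0$, and $\Volr(X,g)=0$ if and only if $X$ is Fuchsian.
\end{theorem}

\begin{proof}
For $y\in S$, the curve $s\mapsto(s,y)$ has unit speed. By the triangle inequality,
$s-\rho(s,y)$ is therefore non-decreasing in $s$. It is at least $s_0-\max_K\rho$.
It is also at most $s_0$, because a path from $(s,y)$ to $\Sigma\subset K$ has length at
least $s-s_0$. So
\[\omega(y):=\lim_{s\to\infty}\big(s-\rho(s,y)\big)\]
is a bounded measurable function on $S$, and $s\leq\rho(s,y)+\omega(y)$ on $X\setminus K$.
For large $r$, this gives the inclusion
\begin{equation}\label{inclusion}
N_r\subset K_{r+\omega}.
\end{equation}
Put $E:=\int_Se^{2\omega}dh$. The inequality $2\omega\leq e^{2\omega}-1$ yields
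$\int_S2\omega\,dh\leq E-a$. Taking volumes in~\eqref{inclusion} by means
of~\eqref{tube} and Lemma~\ref{graph}, and cancelling the terms $2ar$, we obtain
\begin{equation}\label{compare}
(a-m)\sinh2r\leq\Volr(X,g)+\tfrac12e^{2r}E+E-a+O(e^{-2r}).
\end{equation}

It remains to bound $E$. If $u<\omega(y)$, then $\rho(r+u,y)-r\to u-\omega(y)<0$ as
$r\to\infty$, so the point $(r+u,y)$ belongs to $N_r$ for all large $r$. In the
coordinates $(u,y)$, where $u=s-r$, the density of $e^{-2r}dg$ tends pointwise to
$e^{2u}$ by~\eqref{density}. Fatou's lemma and~\eqref{tube} now give
\[\frac E2=\int_S\int_{-\infty}^{\omega(y)}e^{2u}\,du\,dh
\leq\lim_{r\to\infty}e^{-2r}\Vol(N_r)=\frac{a-m}2.\]
We may thus replace $E$ by $a-m$ in~\eqref{compare}. The terms in $e^{2r}$ cancel, and
letting $r\to\infty$ leaves $\Volr(X,g)\geq m$.

If $\Volr(X,g)=0$, then $m=0$, so $A=0$ and $\kappa_{g_0}=-1$, and $X$ is Fuchsian
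by~\eqref{normal}. Conversely, if $g=dt^2+\cosh^2(t)g_0$ with $g_0$ hyperbolic, then
$s=|t|$, $h=g_0/4$ and $B=1$. Lemma~\ref{graph} with $f\equiv r$ reads
$\Vol(N_r)=\Volr(X,g)+a\sinh2r+2ar$, and~\eqref{tube} with $m=0$ shows that
$\Volr(X,g)=0$.
\end{proof}

\begin{remark}
Although the proof does not use it, $e^{2\omega}h$ is the metric at infinity of the
foliation~\eqref{normal}. The conformal change formula used in~\cite{CM} then identifies
the limit of $\Vol(K_{r+\omega}\setminus N_r)$ with $\frac14\int_S|d\omega|_h^2\,dh$.
Only the sign of this term matters for positivity, and the inclusion~\eqref{inclusion}
provides the sign without computing the term.
\end{remark}

\end{document}
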